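\documentclass[reqno,11pt,letterpaper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The $C_\ell$-free process: a short proof of the degree bound}

\vspace{6mm}

\small
\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
In the $C_\ell$-free process, random edges are added to an empty graph on $n$ vertices for as long as this is possible without forming a cycle of length $\ell$.
Warnke and Picollelli proved that for each $\ell\ge 4$ the final graph has maximum degree $O((n\log n)^{1/(\ell-1)})$ with high probability.
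We give a short proof of this theorem.
Its only outside ingredient is the Bohman--Keevash description of the early steps, which is also the starting point of Warnke's proof.
Instead of following the growth of paths attached to each large vertex set, we insert complete paths into a finished run of the process and compare the probabilities of the two runs.
\end{minipage}
\end{center}
\normalsize

\section{Introduction}
Given a graph $H$, the \emph{$H$-free process} builds a maximal $H$-free graph on $n$ vertices.
Initially there are no edges, and each step adds a pair drawn uniformly from those whose addition keeps the graph $H$-free.
The problem of finding the size of the final graph goes back to Erd\H{o}s, Suen and Winkler~\cite{ESW}.

For strictly $2$-balanced $H$, a class containing all cycles and all cliques of order at least three, the work of Bollob\'as and Riordan~\cite{BR} and of Osthus and Taraz~\cite{OT} left only a logarithmic gap.
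Bohman~\cite{B} closed this gap for the triangle.
Bohman and Keevash~\cite{BK} then analysed an initial segment of the process for the whole class.
For $H=C_\ell$ they deduced that whp\footnote{This abbreviates \emph{with high probability}, that is, with probability tending to $1$ as $n\to\infty$.} all final degrees are $\Omega((n\log n)^{1/(\ell-1)})$, and they conjectured that their lower bound gives the order of the maximum degree for every $H$ in the class.

The conjecture was proved for $K_4$ by Warnke~\cite{WK4} and Wolfovitz~\cite{Wolf}, and for cycles of length at least four by Warnke~\cite{W} and Picollelli~\cite{P4,P}.
A recent preprint of He~\cite{He} presents a proof for all strictly $2$-balanced graphs.

\subsection{Main result}
We give a new proof of the theorem for cycles.

\begin{theorem}[\cite{P,W}]\label{thm:main}
Let $\ell\ge4$. There is a constant $D=D(\ell)$ such that whp the $C_\ell$-free process ends in a graph of maximum degree at most $D(n\log n)^{1/(\ell-1)}$.
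\end{theorem}

As in~\cite{W}, the lower bound of~\cite{BK} then determines the size of the final graph.

\begin{corollary}
Let $\ell\ge4$. Whp the $C_\ell$-free process ends with $\Theta(n^{\ell/(\ell-1)}(\log n)^{1/(\ell-1)})$ edges, and with all degrees of order $(n\log n)^{1/(\ell-1)}$. \qed
\end{corollary}

\subsection{Comparison with previous work}
We keep the reduction used in~\cite{OT,W}: it is enough to show that, early in the process, every large set $U$ has two vertices joined by a path of length $\ell-2$ that avoids a prescribed vertex.
The difficulty is that a union bound over $U$ needs a failure probability of order $n^{-\Omega(|U|)}$.

Warnke~\cite{W} obtains such a bound by tracking, for every $U$, the numbers of partly built paths with the differential equation method.
A single step can destroy too many of these paths.
His proof therefore modifies the variables, and justifies the modification by means of a transfer theorem, the deletion method and a series of path counts in the binomial random graph.
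He~\cite{He} also follows partly built copies, using a coupling with the binomial random graph, edge deletion, and a second moment estimate for the one-step losses.

The present proof uses none of these tools, and follows no variable that depends on $U$.
From a run in which $U$ has no path, we produce many runs in which it has exactly $k$ paths.
Their total probability exceeds that of the original run by a factor exponential in $k$, and each of them determines the original run.
This gives the required bound, which has the same form as the Janson--\L uczak--Ruci\'nski bound~\cite{JLR} for independent edges.
Like~\cite{He,W}, we take the basic estimates of~\cite{BK} as given (Theorem~\ref{thm:BK}); everything else is proved here.

Our argument is a switching argument.
The closest precedent we know is the work of Molloy, Surya and Warnke~\cite{MSW}, who applied switchings to the edge sequences of the degree-restricted process.
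Probabilities of ordered outcomes were also compared by Kwan~\cite{K} for the triangle removal process.
A cancellation similar to that in Lemma~\ref{lem:insert} occurs when one estimates the probability that a few prescribed pairs become edges, see~\cite{BB} and~\cite[Lemma~2.4]{He}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the estimates taken from~\cite{BK}.
In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:good}, \ref{sec:insert} and~\ref{sec:many}.

\section{The $C_\ell$-free process: preliminaries and notation}\label{sec:prelim}

\subsection{Terminology and notation}
All graphs have vertex set $[n]$, and $G+F$ is the graph obtained from $G$ by adding the pairs in $F$.
The length of a path is its number of edges.
A non-edge $f$ of a $C_\ell$-free graph $G$ is \emph{open} if $G+f$ is $C_\ell$-free.
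We write $G(i)$ for the graph after $i$ steps and $O(i)$ for its set of open pairs, so that $O(0)\supseteq O(1)\supseteq\cdots$.
For $f\in O(i)$ put
\[
C_f(i)=\{g\in O(i)\setminus\{f\} : G(i)+f+g \text{ contains a copy of } C_\ell\}.
\]
Thus $f$ ceases to be open in step $i+1$ exactly when the chosen pair lies in $\{f\}\cup C_f(i)$.

We write $a=b\pm c$ for $|a-b|\le c$, and $a=\tO(b)$ for $|a|\le b(\log n)^{O(1)}$.
Throughout, $\ell\ge4$ is fixed and $n$ is large.
All asymptotic estimates are uniform, with implicit constants depending only on $\ell$.

\subsection{Parameters, functions and constants}
Let $\eta=1/(4\ell)$.
Fix $\mu=\mu(\ell)\in(0,1)$ so small that Theorem~\ref{thm:BK} below applies and $(2\mu)^{\ell-1}\le\eta/(2\ell)$.
Define
\begin{gather*}
d=n^{1/(\ell-1)},\qquad m=\lfloor \mu nd(\log n)^{1/(\ell-1)}\rfloor,\qquad L=n^{1-\eta}/d,\\
t_i=i/(nd),\qquad q_i=e^{-(2t_i)^{\ell-1}},\qquad q=q_m,\qquad h_i=\log(q_i/q_{i+1}).
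\end{gather*}
We shall consider vertex sets of size $u$ and insert $k$ paths, where
\begin{equation}\label{eq:uk}
\gamma=8\cdot5^{\ell}\mu^{1-\ell}\ge5000,\qquad u=\lceil\gamma m/n\rceil,\qquad k=\lceil u\log n\rceil .
\end{equation}
These choices give
\begin{equation}\label{eq:sizes}
d^{\ell-2}=n/d,\qquad d\ge n^{4\eta},\qquad q\ge n^{-\eta/(2\ell)},\qquad d\le u\le k=\tO(d).
\end{equation}

\subsection{Previous results for the $C_\ell$-free process}
The following is contained in Theorem~1.4, Corollary~6.2 and Lemma~8.4 of~\cite{BK}.
We count unordered pairs and have weakened the error terms.
The same estimates are quoted from~\cite{BK} in~\cite[Section~2.3]{W}.

\begin{theorem}[Bohman and Keevash~\cite{BK}]\label{thm:BK}
Let $\cT_j$ be the event that the process makes at least $j$ steps and that, for all $0\le i\le j$ and all distinct $f,g\in O(i)$,
\begin{align}
|O(i)|&=(1\pm n^{-\eta})\,q_in^2/2,\label{eq:O}\\
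|C_f(i)|&=(\ell-1)(2t_i)^{\ell-2}q_i\,n/d\pm L,\label{eq:C}\\
|C_f(i)\cap C_g(i)|&\le L,\label{eq:CC}\\
\Delta(G(i))&\le 3m/n.\label{eq:deg}
\end{align}
If the constant $\mu>0$ is sufficiently small, then $\cT_m$ holds whp. \qed
\end{theorem}

Set $\xi=n^{-\eta/2}/m$.
For $i<m$, Taylor's theorem gives
\[
h_i=\frac{2(\ell-1)(2t_i)^{\ell-2}}{nd}+\tO(m^{-2})=\tO(1/m).
\]
On $\cT_i$ we also have $L/|O(i)|=\tO(n^{-\eta}/(qm))=o(\xi)$.
Hence \eqref{eq:O} and \eqref{eq:C} show that on $\cT_i$, for every $f\in O(i)$,
\begin{equation}\label{eq:rate}
\frac{|C_f(i)|}{|O(i)|}=h_i\pm\xi
\qquad\text{and}\qquad
\frac{1}{|O(i)|}\le\frac{\ell L}{|O(i)|}\le\xi .
\end{equation}

\section{Bounding the maximum degree}\label{sec:main}

\subsection{Sketch of the proof}
Take a typical run of $m$ steps and a pair $f$ that is still open at its end, and insert $f$ into the run after step $s$.
The extra step multiplies the probability of the run by about $1/|O(s)|$.
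However, $f$ closes some pairs, so each later step becomes slightly more likely.
Together these gains amount to a factor of about $q_s/q$.
The net factor is thus about $2/(qn^2)$ whatever $s$ is, and there are $m$ choices of $s$.

Now suppose that no path of length $\ell-2$ joins two vertices of a given $u$-set $U$.
There are $\Omega(q^{\ell-2}u^2n^{\ell-3})$ ways of forming such a path from open pairs.
Inserting one path in all possible ways therefore multiplies the probability by some $\lambda$ of order
\[
q^{\ell-2}u^2n^{\ell-3}\Bigl(\frac{m}{qn^2}\Bigr)^{\ell-2}.
\]
The powers of $q$ cancel, leaving a large multiple of $u\log n$.
Inserting $k$ paths gives a factor $\lambda^k/k!$.
If we create no other paths of this kind, then the operation can be undone in only one way, so the original runs have total probability at most $k!/\lambda^k$.

\subsection{Formal setup}
A \emph{history} is a sequence $\omega=(e_1,\dots,e_j)$ of distinct pairs forming a $C_\ell$-free graph.
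When a history is given, $G(i)$, $O(i)$ and $C_f(i)$ refer to its first $i$ terms.
The probability that the process begins with $\omega$ is
\begin{equation}\label{eq:prob}
\PP[\omega]=\prod_{0\le i<j}\frac1{|O(i)|}.
\end{equation}

Let $U\subseteq[n]$ have size $u$, and let $v\in[n]\setminus U$.
A \emph{link} for $(v,U)$ is a path of length $\ell-2$ that has both ends in $U$ and does not contain $v$.
Given a history of length $m$, a \emph{route} for $U$ is a tuple
\[
(x_0,\dots,x_{\ell-2})\in U\times[n]^{\ell-3}\times U
\]
such that $x_{j-1}x_j\in O(m)$ for $1\le j\le\ell-2$, and such that $x_0$ and $x_{\ell-2}$ are distinct and have no common neighbour in $G(m)$.
The history is \emph{good} if it satisfies $\cT_m$ and every $u$-set has at least $4^{-\ell}q^{\ell-2}u^2n^{\ell-3}$ routes.

Let $\omega$ be a good history.
A set $F\subseteq O(m)$ is \emph{insertable} if $G(m)+F$ is $C_\ell$-free and $F$ has an ordering $f_1,\dots,f_K$ with
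\begin{equation}\label{eq:overlap}
\Bigl|C_{f_j}(i)\cap\bigcup_{j'<j}C_{f_{j'}}(i)\Bigr|\le\ell L
\qquad\text{for all } j\le K \text{ and } i<m.
\end{equation}
We let $\cA(\omega,F)$ be the event that the first $m+|F|$ edges of the process include $F$, and that deleting $F$ from this sequence leaves $\omega$.

\subsection{Proof of Theorem~\ref{thm:main}}
The proof rests on three lemmas.

\begin{lemma}\label{lem:good}
Whp the process begins with a good history.
\end{lemma}

\begin{lemma}[`Insertion Lemma']\label{lem:insert}
If $\omega$ is a good history and $F$ is insertable, then
\[
\PP[\cA(\omega,F)]\ge\Bigl(\frac{m}{qn^2}\Bigr)^{|F|}\,\PP[\omega].
\]
\end{lemma}

\begin{lemma}\label{lem:many}
Let $N=5^{-\ell}q^{\ell-2}u^2n^{\ell-3}$, and let $\omega$ be a good history in which $G(m)$ has no link for $(v,U)$.
Then there are at least $N^k/k!$ insertable sets $F$ of size $k(\ell-2)$ such that $F$ is the union of the edge sets of all links for $(v,U)$ in $G(m)+F$.
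\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(v,U)$, and let $\Omega$ be the set of good histories in which $G(m)$ has no link for $(v,U)$.
Consider the events $\cA(\omega,F)$, where $\omega\in\Omega$ and $F$ is as in Lemma~\ref{lem:many}.
They are pairwise disjoint: on any one of them, the links in the graph after $m+k(\ell-2)$ steps determine $F$, and deleting $F$ then gives $\omega$.
So Lemmas~\ref{lem:insert} and~\ref{lem:many} yield
\[
1\ge\frac{\lambda^k}{k!}\sum_{\omega\in\Omega}\PP[\omega],
\qquad\text{where}\qquad
\lambda=N\Bigl(\frac m{qn^2}\Bigr)^{\ell-2}=\frac{u^2}{5^{\ell}n}\Bigl(\frac mn\Bigr)^{\ell-2}.
\]
Since $(m/n)^{\ell-1}\sim\mu^{\ell-1}n\log n$, by \eqref{eq:uk} we have $\lambda\sim5^{-\ell}\gamma\mu^{\ell-1}u\log n\sim8k$.
As $8>e^2$, it follows that
\[
\sum_{\omega\in\Omega}\PP[\omega]\le(k/\lambda)^k\le e^{-2k}\le n^{-2u}.
\]
There are at most $n^{u+1}$ choices of $(v,U)$.
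By the union bound and Lemma~\ref{lem:good}, whp $G(m)$ has a link for every one of them.

In that case no vertex $v$ has a set $U$ of $u$ neighbours in the final graph, since $v$ and a link for $(v,U)$ would form a copy of $C_\ell$.
All final degrees are then at most $u-1\le\gamma\mu(n\log n)^{1/(\ell-1)}$.
\end{proof}

\section{Typical histories are good}\label{sec:good}
To prove Lemma~\ref{lem:good} we need many choices for the two ends of a route, and many choices for each of its other entries.

\subsection{Pairs without a common neighbour}

\begin{lemma}\label{lem:ends}
Whp every $u$-set contains at least $u^2/56$ ordered pairs of distinct vertices with no common neighbour in $G(m)$.
\end{lemma}

\begin{proof}
Let $K_8^*$ be $K_8$ with each edge subdivided once; it has $36$ vertices and $56$ edges.
While \eqref{eq:O} holds, a given pair is chosen in a given step with conditional probability at most $3/(qn^2)$.
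As $d\le n^{1/3}$ and $q\ge n^{-1/128}$, we have $3m/(qn^2)\le n^{-0.65}$.
Summing over the positions of the vertices and the steps at which the edges appear, we obtain
\[
\PP[\cT_m\text{ holds and }G(m)\text{ contains }K_8^*]\le n^{36}\,(n^{-0.65})^{56}=o(1).
\]
So we may assume that $\cT_m$ holds and that $G(m)$ has no copy of $K_8^*$.

For each pair $ab$ that has a common neighbour, fix one such vertex $c(ab)$.
Let $U$ be a $u$-set with $\beta u^2$ ordered pairs of the required kind, and pick $a_1,\dots,a_8\in U$ independently and uniformly.
Consider the following events, in which $i,j,s$ are distinct indices:
\begin{itemize}
\item $a_i=a_j$;
\item $a_i\neq a_j$, and these two vertices have no common neighbour;
\item $c(a_ia_j)$ is defined, and $a_s$ is equal or adjacent to it.
\end{itemize}
If none of them occurs, then each $c(a_ia_j)$ lies outside $\{a_1,\dots,a_8\}$ and has exactly the neighbours $a_i,a_j$ in this set.
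These $28$ vertices are then distinct, and we have found a copy of $K_8^*$.
So one of the events always occurs, and \eqref{eq:deg} and \eqref{eq:uk} give
\[
1\le\frac{28}{u}+28\beta+168\cdot\frac{3m/n+1}{u}\le28\beta+\frac12 .\qedhere
\]
\end{proof}

\subsection{Open neighbourhoods}

\begin{lemma}\label{lem:open}
Whp, for every $S\subseteq[n]$ with $|S|\in\{1,2\}$, at least $q^{|S|}n/4$ vertices $w\notin S$ satisfy $xw\in O(m)$ for all $x\in S$.
\end{lemma}

\begin{proof}
Fix $S$, and put $y=q^{|S|}n/4$ and $r=\lceil\log^2n\rceil$.
Let $Y_i$ count the vertices $w\notin S$ with $xw\in O(i)$ for all $x\in S$.
Set $Z_i=Y_i+y$ and $\delta_i=(Y_i-Y_{i+1})/Z_i$, so that $Z_{i+1}=(1-\delta_i)Z_i$.

Condition on the first $i<m$ steps, and suppose that $\cT_i$ holds.
By \eqref{eq:C} the next step removes $\tO(n/d)$ open pairs, so $0\le\delta_i=\tO(1/(dq^2))\le n^{-\eta}$.
By \eqref{eq:rate} it removes any given open pair with probability at most $h_i+2\xi$, so $\delta_i$ has conditional mean at most $|S|(h_i+2\xi)$.
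Now $(1-\delta_i)^{-r}\le1+(1+O(rn^{-\eta}))r\delta_i$, and therefore the conditional mean of $(Z_{i+1}/Z_i)^{-r}$ is at most $\exp(r|S|h_i+o(1/m))$.

Since $Z_0\ge n$ and $\sum_{i<m}h_i=\log(1/q)$, iterating this bound gives
\[
\EE\bigl[\mathbf 1_{\cT_m}Z_m^{-r}\bigr]\le(1+o(1))\,(q^{|S|}n)^{-r}=(1+o(1))\,(4y)^{-r}.
\]
If $Y_m<y$ then $Z_m<2y$.
By Markov's inequality, the probability that this happens together with $\cT_m$ is $O(2^{-r})=o(n^{-2})$.
A union bound over $S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Assume $\cT_m$ and the conclusions of Lemmas~\ref{lem:ends} and~\ref{lem:open}.
Given $U$, choose $x_0$ and $x_{\ell-2}$ by Lemma~\ref{lem:ends}.
Then apply Lemma~\ref{lem:open} with $S=\{x_{j-1}\}$ to choose $x_j$ for $1\le j\le\ell-4$, and with $S=\{x_{\ell-4},x_{\ell-2}\}$ to choose $x_{\ell-3}$.
The number of routes obtained is at least
\[
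\frac{u^2}{56}\Bigl(\frac{qn}4\Bigr)^{\ell-4}\frac{q^2n}{4}\ge4^{-\ell}q^{\ell-2}u^2n^{\ell-3}.\qedhere
\]
\end{proof}

\section{Inserting edges into a history}\label{sec:insert}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Write $\omega=(e_1,\dots,e_m)$, and order $F$ as $f_1,\dots,f_K$ so that \eqref{eq:overlap} holds.
Throughout, $G(i)$, $O(i)$ and $C_f(i)$ refer to $\omega$.
For $s=(s_1,\dots,s_K)\in\{0,\dots,m-1\}^K$, form $\omega_s$ by placing the pairs $f_j$ with $s_j=i$ directly before $e_{i+1}$, in order of their indices.
Since $G(m)+F$ is $C_\ell$-free, each $\omega_s$ is a history.
These $m^K$ histories are distinct, and each of them implies $\cA(\omega,F)$.
It thus suffices to show that $\PP[\omega_s]\ge(qn^2)^{-K}\PP[\omega]$.

We bound the number of open pairs at each step of $\omega_s$.
When $f_j$ is chosen, the current graph contains $G(s_j)$, so it has at most $|O(s_j)|$ open pairs.
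When $e_{i+1}$ is chosen, the current graph contains $G(i)$ and all $f_j$ with $s_j\le i$.
Its open pairs therefore lie in $O(i)$ and avoid the corresponding sets $C_{f_j}(i)$.
By \eqref{eq:overlap}, \eqref{eq:rate} and $1-x\le e^{-x}$, their number is at most
\[
|O(i)|-\sum_{j:\,s_j\le i}\bigl(|C_{f_j}(i)|-\ell L\bigr)
\le|O(i)|\exp\Bigl\{-\sum_{j:\,s_j\le i}(h_i-2\xi)\Bigr\}.
\]
We now apply \eqref{eq:prob} to both histories and collect the factors belonging to each $j$:
\[
\frac{\PP[\omega_s]}{\PP[\omega]}
\ge\prod_{j=1}^K\frac1{|O(s_j)|}\exp\Bigl\{\sum_{i=s_j}^{m-1}(h_i-2\xi)\Bigr\}
\ge\prod_{j=1}^K\frac{q_{s_j}\,e^{-2m\xi}}{q\,|O(s_j)|}.
\]
By \eqref{eq:O} and $m\xi=o(1)$, each factor on the right is $(2+o(1))/(qn^2)\ge1/(qn^2)$.
\end{proof}

Note that the estimates of Theorem~\ref{thm:BK} were applied only to $\omega$.
We do not need to know whether the histories $\omega_s$ satisfy them.

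\section{Many insertable sets exist}\label{sec:many}
The remaining argument is deterministic.
We add links one at a time, and the degree bound shows that only a negligible share of the routes is ever unavailable.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $G=G(m)$.
We choose edge-disjoint links $P_1,\dots,P_k$ in the complete graph on $[n]$.
Writing $F$ for the union of the edge sets chosen so far and $G'=G+F$, we maintain two properties, both of which hold for $F=\emptyset$:
\begin{enumerate}
\item[(I1)] $F$ is insertable.
\item[(I2)] Every path in $G'$ of length at most $\ell-2$ with both ends in $U$ either lies in $G$ or is one of the chosen links.
\end{enumerate}
It suffices to show that there are always at least $N$ choices for the next link.
Indeed, $G$ has no link, so by (I2) the links in the resulting graph $G+F$ are exactly $P_1,\dots,P_k$.
Thus the final set $F$ has the required form, and it arises from at most $k!$ sequences of choices.

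\medskip\noindent\textbf{Pairs to avoid.}
The maximum degree of $G'$ is at most $3m/n+2k=\tO(d)$.
For any pair $f$, let $D_f$ consist of $f$ and all pairs $g\ne f$ for which some $\ell$-cycle through $f$ and $g$ has all its other edges in $G'$.
Those other edges form two paths, possibly trivial, that start at the ends of $f$ and have total length $\ell-2$.
Hence $|D_f|=\tO(d^{\ell-2})=\tO(n/d)$.
Moreover, $g\in D_f$ if and only if $f\in D_g$, and $C_f(i)\subseteq D_f$ whenever $f\in O(m)$ and $i\le m$.

Put $B=\bigcup_{g\in F}D_g$, so that $F\subseteq B$ and $|B|=\tO(n)$.
Call a pair $f$ \emph{spoilt} if $f\in B$ or $|D_f\cap B|>L$.
Since
\[
\sum_f|D_f\cap B|=\sum_{g\in B}|D_g|=\tO(n^2/d),
\]
there are $\tO(n^{1+\eta})$ spoilt pairs.

\medskip\noindent\textbf{Counting the choices.}
We call $x_1,\dots,x_{\ell-3}$ the \emph{inner} entries of a tuple $(x_0,\dots,x_{\ell-2})\in U\times[n]^{\ell-3}\times U$.
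With distances measured in $G'$, we impose three conditions:
\begin{enumerate}
\item[(a)] Each inner entry is at distance more than $\ell-2$ from every other entry, and at distance more than $\ell-3$ from $U\cup\{v\}$.
\item[(b)] None of the pairs $x_{j-1}x_j$ is spoilt.
\item[(c)] No link chosen earlier joins $x_0$ to $x_{\ell-2}$.
\end{enumerate}
A uniformly random tuple violates these with probabilities
\[
\tO\Bigl(\frac{d^{\ell-2}+ud^{\ell-3}}n\Bigr),\qquad
\tO\Bigl(\frac{n^{1+\eta}}{un}\Bigr)\qquad\text{and}\qquad
O\Bigl(\frac{k}{u^2}\Bigr),
\]
respectively.
By \eqref{eq:sizes} each of these is $\tO(n^\eta/d)=o(q^{\ell-2})$.
As $\omega$ is good, at least $(4^{-\ell}-o(1))q^{\ell-2}u^2n^{\ell-3}\ge2N$ routes satisfy (a)--(c).

By (a), each of these routes traces out a link $P$.
Its edges lie in $O(m)$, and by (b) they are not in $F$.
Each link is traced out at most twice, so we have at least $N$ choices of $P$.
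It remains to check that adding any one of them preserves (I1) and (I2).

\medskip\noindent\textbf{Property (I1).}
Append the edges of $P$ to the ordering of $F$, and let $f$ be one of them.
The set $C_f(i)$ meets $\bigcup_{g\in F}C_g(i)$ in at most $|D_f\cap B|\le L$ pairs.
By \eqref{eq:CC}, it meets $C_g(i)$ in at most $L$ pairs for each of the $\ell-3$ other edges $g$ of $P$.
This gives \eqref{eq:overlap}.

Suppose that $G'+P$ contains an $\ell$-cycle; it must use an edge of $P$.
If it uses exactly one, say $f$, then it also uses some $g\in F$, because $f$ is open in $G$.
But then $f\in D_g\subseteq B$, contrary to (b).

So the cycle uses at least two edges of $P$.
Its other edges form one or more vertex-disjoint paths in $G'$, each of length at most $\ell-2$ and with both ends on $P$.
By (a) every such path joins $x_0$ to $x_{\ell-2}$, so there is only one.
The rest of the cycle is then all of $P$, and this path has length $2$.
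By (I2) it either lies in $G$, contrary to the definition of a route, or is an earlier link, contrary to (c).
Hence $G'+P$ is $C_\ell$-free.

\medskip\noindent\textbf{Property (I2).}
Let $R$ be a path in $G'+P$ of length at most $\ell-2$ that has both ends in $U$ and uses an edge of $P$.
We must show that $R=P$.
As $\ell\ge4$, every edge of $P$ contains an inner vertex of $P$, so $R$ contains one.

Let $x$ be any inner vertex of $P$ on $R$.
By (a) we have $x\notin U$, so $x$ is not an end of $R$.
Suppose that $R$ leaves $x$ along an edge of $G'$, and follow it in that direction to the next vertex of $U\cup V(P)$.
This gives a path in $G'$ of length at most $\ell-3$, which (a) forbids.
So $R$ contains both edges of $P$ at $x$.
Applying this to successive inner vertices shows that $R$ contains $P$, and comparing lengths gives $R=P$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BB}
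P.~Bennett and T.~Bohman.
A note on the random greedy independent set algorithm.
\emph{Random Structures Algorithms} 49 (2016), 479--502.

\bibitem{B}
T.~Bohman.
The triangle-free process.
\emph{Adv. Math.} 221 (2009), 1653--1677.

\bibitem{BK}
T.~Bohman and P.~Keevash.
The early evolution of the $H$-free process.
\emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{BR}
B.~Bollob\'as and O.~Riordan.
Constrained graph processes.
\emph{Electron. J. Combin.} 7 (2000), R18.

\bibitem{ESW}
P.~Erd\H{o}s, S.~Suen and P.~Winkler.
On the size of a random maximal graph.
\emph{Random Structures Algorithms} 6 (1995), 309--318.

\bibitem{He}
C.~He.
The maximum degree of $H$-free process.
Preprint (2026), arXiv:2612.09053.

\bibitem{JLR}
S.~Janson, T.~\L uczak and A.~Ruci\'nski.
An exponential bound for the probability of nonexistence of a specified subgraph in a random graph.
In \emph{Random Graphs '87}, Wiley (1990), 73--87.

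\bibitem{K}
M.~Kwan.
Almost all Steiner triple systems have perfect matchings.
\emph{Proc. London Math. Soc.} 121 (2020), 1468--1495.

\bibitem{MSW}
M.~Molloy, E.~Surya and L.~Warnke.
The degree-restricted random process is far from uniform.
arXiv:2211.00835.

\bibitem{OT}
D.~Osthus and A.~Taraz.
Random maximal $H$-free graphs.
\emph{Random Structures Algorithms} 18 (2001), 61--82.

\bibitem{P4}
M.~E.~Picollelli.
The final size of the $C_4$-free process.
\emph{Combin. Probab. Comput.} 20 (2011), 939--955.

\bibitem{P}
M.~E.~Picollelli.
The final size of the $C_\ell$-free process.
\emph{SIAM J. Discrete Math.} 28 (2014), 1276--1305.

\bibitem{W}
L.~Warnke.
The $C_\ell$-free process.
\emph{Random Structures Algorithms} 44 (2014), 490--526. arXiv:1101.0693.

\bibitem{WK4}
L.~Warnke.
When does the $K_4$-free process stop?
\emph{Random Structures Algorithms} 44 (2014), 355--397.

\bibitem{Wolf}
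G.~Wolfovitz.
The $K_4$-free process.
Preprint (2010), arXiv:1008.4044.

\end{thebibliography}

\end{document}
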